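\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\bv}{\mathbf v}
\newcommand{\bB}{\mathbf B}
\newcommand{\bz}{\mathbf z}
\newcommand{\be}{\mathbf e}
\newcommand{\bw}{\mathbf w}
\newcommand{\bb}{\mathbf b}
\newcommand{\bW}{\mathbf W}
\newcommand{\bX}{\mathbf X}
\newcommand{\bR}{\mathbf R}
\newcommand{\by}{\mathbf y}
\newcommand{\sn}{\mathsf n}
\newcommand{\sq}{\mathsf p}
\newcommand{\sm}{\mathsf m}
\newcommand{\so}{\mathsf s}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}

\begin{document}
\title{Global-in-time vanishing viscosity and resistivity limit with strong boundary layers for two dimensional MHD equations in half plane}
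\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the two-dimensional incompressible magnetohydrodynamics (MHD) equations in a half plane with a no-slip, perfectly conducting wall, when the viscosity and the resistivity are both equal to $\ve$ and vanish in all directions. The initial data are small, localized Sobolev perturbations of a uniform magnetic field parallel to the wall. We prove that the inviscid limit and the Prandtl expansion hold on every time interval $[0,T]$, with a smallness threshold independent of $T$. The solution differs from the ideal flow by a boundary layer whose amplitude does not tend to zero with $\ve$ and whose $L^2$ norm is of order $\ve^{\frac14}$, up to an error $O(\ve^{\frac12})$ in $L^2$. No analyticity, monotonicity, symmetry or higher order compatibility is assumed. For this system the expansion was previously known only for a short time. The proof has two main parts. We solve the boundary layer equations globally under an outer flow that does not decay, and find their self-similar large time profile. We then prove stability by a relative energy that compares the exact and approximate solutions on the same magnetic field line.
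\end{abstract}

\tableofcontents

\section{Introduction}

A conducting fluid that moves along a wall at large hydrodynamic and magnetic Reynolds numbers is expected to behave like an ideal fluid outside a thin layer. A magnetic field parallel to the wall is expected to keep this layer from separating. We ask whether this picture is correct for all time. Consider
\begin{equation}\label{mhd}
\left\{\begin{array}{ll}
\p_t\bv^\ve+\bv^\ve\cdot\nabla\bv^\ve-\ve\Delta\bv^\ve+\nabla p^\ve=\bB^\ve\cdot\nabla\bB^\ve&{\rm in}~\R^2_+,\\
\p_t\bB^\ve+\bv^\ve\cdot\nabla\bB^\ve-\ve\Delta\bB^\ve=\bB^\ve\cdot\nabla\bv^\ve&{\rm in}~\R^2_+,\\
\operatorname{div}\bv^\ve=\operatorname{div}\bB^\ve=0&{\rm in}~\R^2_+,\\
(\bv^\ve,\bB^\ve)|_{t=0}=(\bv_0,\bB_0)&{\rm in}~\R^2_+,
\end{array}\right.
\end{equation}
where $\R^2_+=\{(x,y):y>0\}$ and $\bv^\ve$, $\bB^\ve$, $p^\ve$ are the velocity, the magnetic field and the total pressure. The wall is no-slip and perfectly conducting:
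\begin{equation}\label{bc}
(\bv^\ve,\p_yB_1^\ve,B_2^\ve)|_{y=0}=\mathbf 0 .
\end{equation}
Setting $\ve=0$ gives the ideal system
\begin{equation}\label{ideal}
\left\{\begin{array}{l}
\p_t\bv^0+\bv^0\cdot\nabla\bv^0+\nabla p^0=\bB^0\cdot\nabla\bB^0,\qquad
\p_t\bB^0+\bv^0\cdot\nabla\bB^0=\bB^0\cdot\nabla\bv^0,\\
\operatorname{div}\bv^0=\operatorname{div}\bB^0=0,\qquad (v_2^0,B_2^0)|_{y=0}=\mathbf 0,\qquad(\bv^0,\bB^0)|_{t=0}=(\bv_0,\bB_0).
\end{array}\right.
\end{equation}
Its solution slips along the wall, so a strong boundary layer forms. Our goal is to justify the passage from \eqref{mhd}--\eqref{bc} to \eqref{ideal}, together with this layer, globally in time.

\textbf{Related literature}: Our starting point is the work of Gao, Wu and Xie \cite{GWX}. They proved a global-in-time limit for the 3D compressible MHD equations under the same wall conditions, in the regime where only the vertical resistivity vanishes. The viscosity and the horizontal resistivity stay fixed there, and no strong layer appears. They point to the global-in-time vanishing viscosity limit, for incompressible as well as compressible flows, as a central open problem.

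For the Navier--Stokes equations the Prandtl expansion holds for a short time under analyticity assumptions \cite{SC,Mae}, and it can fail in Sobolev spaces \cite{GN}. For MHD with a transversal field, local-in-time limits without a strong layer are known; see \cite{CLX}. For a tangential field, Liu, Xie and Yang proved local well-posedness of the boundary layer equations in Sobolev spaces \cite{LXY1}. In \cite{LXY2} they justified the expansion in $L^\infty$ on a short time interval, for data satisfying strong compatibility conditions. This is the result closest to ours. Steady expansions are treated in \cite{LYZ,DJL}, and conditional criteria of Kato type in \cite{NTTZ}.

The boundary layer equations alone have been studied for long times. Chen, Ren, Wang and Zhang \cite{CRWZ} bounded the lifespan from below. Liu and Zhang \cite{LZ} and Li and Xie \cite{LX} constructed global analytic solutions, and Li, Xu and Yang \cite{LXuY} constructed global Sobolev solutions near a uniform field. To our knowledge the outer flow in these global results is constant or decays in time. The outer flows produced by \eqref{ideal} do not decay, because they are Alfv\'en waves travelling along the wall. Without a boundary, such waves are globally stable by the work of Bardos, Sulem and Sulem \cite{BSS}, uniformly in the viscosity by \cite{HXY,CL,WZ}.

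\textbf{Notations}: We write $\la s\ra=\sqrt{1+s^2}$, $\nabla^\perp=(\p_y,-\p_x)$, $\be_1=(1,0)$, $\be_2=(0,1)$, and $\|\cdot\|$ for the $L^2$ norm in the space variables. Subscripts $t,x,y,\psi,a,\beta,\eta$ denote derivatives. The relation $a\lesssim b$ means $a\le Cb$. In Sections \ref{s2} and \ref{s3} the constant is absolute, unless stated otherwise. In Sections \ref{s4} and \ref{s5} it may depend on $T$ and on the data. It never depends on $\ve$. We set
\[
\tau=1+t,\qquad\xi^\pm=t\pm x,\qquad j^\pm=\la\xi^\pm\ra^{-2},\qquad S_x=(x-1,x+1)\times\R_+ .
\]
The data are assumed to satisfy
\begin{equation}\label{data}
\begin{gathered}
\operatorname{div}\bv_0=0,\qquad\bB_0=\nabla^\perp A_0,\qquad(\bv_0,A_0)|_{y=0}=\mathbf 0,\\
\delta\overset{def}{=}\|\la x\ra^2\bv_0\|_{H^{20}}+\|\la x\ra^2(A_0-y)\|_{H^{21}}\le\delta_0 ,
\end{gathered}
\end{equation}
where $\delta_0>0$ is a small absolute constant. We have not tried to lower the number of derivatives.

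The first statement adapts the known theory of Alfv\'en waves to the half plane and to the weights we need.

\begin{theo}[Global estimate of limit system]\label{T1}
Under \eqref{data}, system \eqref{ideal} has a unique global solution with $\bz^\pm\overset{def}{=}\bB^0-\be_1\pm\bv^0\in C([0,\infty);H^{20})$. For all $t\ge0$ and $x\in\R$,
\begin{equation}\label{T1e}
\|\bz^\pm(t)\|_{H^{20}(S_x)}\lesssim\delta j^\pm,\qquad\|\nabla p^0(t)\|_{H^{20}(S_x)}\lesssim\delta^2\tau^{-2}(j^++j^-).
\end{equation}
\end{theo}

Let $(U,H,P)=(v_1^0,B_1^0,p^0)|_{y=0}$. Following \cite[Section 5]{LXY1}, we use the rescaled magnetic flux $\psi>0$ as the normal variable in the layer. The boundary layer equations for the tangential velocity $u$ and the tangential field $h$ then read
\begin{equation}\label{bl}
\left\{\begin{array}{l}
u_t+uu_x-hh_x+P_x=h^2u_{\psi\psi},\qquad h_t+uh_x-hu_x=h^2h_{\psi\psi},\\
(u,h_\psi)|_{\psi=0}=\mathbf 0,\qquad\lim\limits_{\psi\to\infty}(u,h)=(U,H),\qquad(u,h)|_{t=0}=(0,H(0,x)).
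\end{array}\right.
\end{equation}
The usual variable $\zeta=y/\sqrt\ve$ and the usual profiles $u^b,h^b$ are recovered by
\begin{equation}\label{zeta}
\zeta(t,x,\psi)=\int_0^\psi\frac{\dd\psi'}{h(t,x,\psi')},\qquad(u^b,h^b)\big(t,x,\zeta(t,x,\psi)\big)=(u-U,h-H)(t,x,\psi).
\end{equation}
Put $f^\pm=h-1\pm u$ and $F^\pm=H-1\pm U$. For small $\beta$, let $\Theta(\beta,\cdot)$ be the solution, constructed in Section \ref{s31}, of
\begin{equation}\label{ode}
\big(1+\tfrac12\Theta\big)^2\Theta_{\eta\eta}+\tfrac\eta2\Theta_\eta=0,\qquad\Theta(\beta,0)=0,\qquad\Theta(\beta,\infty)=\beta .
\end{equation}

\begin{theo}[Global regularity and large time behavior of boundary layer]\label{T2}
Under \eqref{data}, problem \eqref{bl} has a global solution, unique in the class described in Section \ref{s35}. It satisfies $|u|+|h-1|\lesssim\delta$ and
\begin{equation}\label{T2e}
\sup_{t\ge0}\sum_\pm\sum_{k\le12}\Big\|e^{\frac{\psi^2}{16\tau}}\p_x^k\Big(f^\pm-\Theta\big(F^\pm,\tfrac\psi{\sqrt\tau}\big)\Big)\Big\|\lesssim\delta .
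\end{equation}
\end{theo}

The $L^2$ norm of $\Theta(F^\pm,\psi/\sqrt\tau)-F^\pm$ is comparable to $\tau^{\frac14}\|F^\pm\|_{L^2_x}$. Thus \eqref{T2e} identifies the leading part of the layer as $t\to\infty$. We now state the main result.

\begin{theo}[Global-in-time inviscid limit and Prandtl expansion]\label{T3}
There is an absolute constant $\delta_0>0$ with the following property. Assume \eqref{data}, and let $(\bv^\ve,\bB^\ve)$ be the global strong solution of \eqref{mhd}--\eqref{bc}. For every $T>0$ there is $C_T$ such that, for all $\ve\in(0,1]$,
\begin{equation}\label{T3e}
\sup_{0\le t\le T}\Big\|(\bv^\ve,\bB^\ve)-(\bv^0,\bB^0)-(u^b\be_1,h^b\be_1)\Big(t,x,\frac y{\sqrt\ve}\Big)\Big\|_{L^2(\R^2_+)}\le C_T\,\ve^{\frac12}.
\end{equation}
In particular, uniformly on every bounded time interval,
\begin{equation}\label{T3r}
\|(\bv^\ve-\bv^0,\bB^\ve-\bB^0)(t)\|=\ve^{\frac14}\|(u^b,h^b)(t)\|_{L^2_{x,\zeta}}+O(\ve^{\frac12}).
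\end{equation}
\end{theo}

\begin{rema}
Since $u^b=-U$ on the wall, the rate $\ve^{\frac14}$ is exact whenever $U(t,\cdot)\not\equiv0$. Integrating \eqref{F} below along the lines $t\pm x=\text{const}$ gives
\[
U(t,x)=\tfrac12\big(H(0,x+t)-H(0,x-t)\big)+O(\delta^2).
\]
So in general the slip, and with it the layer, persists for all time.
\end{rema}

\begin{rema}
If $(\bv,\bB)$ solves \eqref{mhd}, then $\lambda^{-1}(\bv,\bB)(t/\lambda)$ solves it with $\ve/\lambda$ in place of $\ve$. Hence the theorem covers localized perturbations of any size of the field $\lambda\be_1$, once $\lambda$ is large.
\end{rema}

\begin{rema}
Compared with \cite{LXY2}, the time interval is arbitrary and no higher order compatibility is needed. On the other hand, the data are small, the two diffusion coefficients are equal, and the error is measured in $L^2$. The constant $C_T$ depends on $T$. Uniformity on $[0,\infty)$ is not to be expected, since \eqref{ideal} conserves energy and \eqref{mhd} dissipates it. We make no claim about three dimensional or compressible flows.
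\end{rema}

We next describe the difficulties and how they are resolved.

\textbf{Step 1: Analysis on the boundary layer for all time.}
The layer carried by an Alfv\'en wave thickens like $\sqrt t$ and keeps its amplitude. Its self-interaction is therefore critical, and we remove it with the nonlinear profile $\Theta$. The wall also converts each wave into a wake of the opposite family. This wake decays too slowly for the cubic transport terms to be integrable in time. We avoid those terms by differentiating along field lines, with $Z=h\p_x$. That this derivative commutes with the ideal equations is classical and underlies the Lagrangian approach of \cite{LinXZ}. Here its commutator with the full operator is purely viscous and can be absorbed by the dissipation.

One dangerous term remains, the phase shift that the wake induces on the main wave. To control it we build weights that agree on the wall and record that the wake is thin where it crosses the opposite wave. They combine the ghost weight of Alinhac \cite{Al} with the Gaussian weight used in \cite{IV,PZ}.

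\textbf{Step 2: Analysis on convergence rate.}
The usual relative energy meets the shear of the layer, which has size $\ve^{-\frac12}$. We compare the exact and approximate solutions at equal values of the magnetic flux function instead of at equal heights. The shear then drops out of the error equations. The velocity error $\bw$ is no longer divergence free. However, $\bw-\alpha\bb$ is exactly divergence free, where $\bb$ is the magnetic error and $\alpha$ is the ratio of the approximate tangential velocity to the approximate tangential field. This is a nonlinear version of the good unknown of \cite{LXY2}. The functional $\int|\bw|^2+|\bb|^2-2\alpha\bw\cdot\bb$ then satisfies a closed inequality as long as it is $o(\ve)$. This is why a low order approximation, which tolerates incompatible data, is enough.

Theorems \ref{T1} and \ref{T2} are proved in Sections \ref{s2} and \ref{s3}. Section \ref{s4} constructs the approximate solution, and Section \ref{s5} proves Theorem \ref{T3}. Elementary inequalities are gathered in Appendix \ref{app}.

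\section{Global estimate of the limit system}\label{s2}

In the variables $\bz^\pm$, system \eqref{ideal} is
\begin{equation}\label{els}
\p_t\bz^\pm\mp(\be_1+\bz^\mp)\cdot\nabla\bz^\pm\pm\nabla p^0=0,\qquad\Delta p^0=\p_i\p_k(z_i^-z_k^+),\qquad(z_2^\pm,p^0_y)|_{y=0}=\mathbf 0 .
\end{equation}
Divergence free $H^{20}$ data tangent to the wall generate a unique local solution, continuous in $H^{20}$, which extends as long as this norm stays bounded \cite{Se}. We use localized energies in the spirit of \cite{BSS,WZ}. Fix a smooth $\chi\ge0$ supported in $[-2,2]$ and equal to $1$ on $[-1,1]$, and set
\[
e^\pm(t,\xi)=\sum_{|\gamma|\le20}\int\chi(\xi^\pm-\xi)|\p^\gamma\bz^\pm|^2,\qquad X(t)^2=\sup_{s\le t}\,\sup_{\xi,\pm}\la\xi\ra^4e^\pm(s,\xi).
\]
The function $X$ is finite and continuous on the interval of existence. To see this, run the computation below with $\min\{\la\xi\ra^2,R\}$ in place of $\la\xi\ra^2$, and bound one factor of each product in the unweighted norm. This gives a linear Gronwall inequality uniform in $R$.

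\begin{proof}[Proof of Theorem \ref{T1}]
Take a smooth partition of unity $\varphi(x-n)$, $n\in\mathbb Z$, with $\varphi$ supported in $(-1,1)$. Put $Q^n_{ik}=\varphi(x-n)z_i^-z_k^+$. Extend the diagonal entries evenly in $y$, and the other entries, which vanish on the wall, oddly. Then $p^0=\sum_np_n$, where $p_n=\Delta^{-1}\p_i\p_kQ^n_{ik}$ solves the corresponding Neumann problem.

Since $\operatorname{div}\bz^\pm=0$, the expression $\p_i\p_kQ_{ik}^n$ contains no second derivative of $\bz^\pm$. Elliptic regularity in $\R^2_+$ gives
\[
\|\nabla p_n\|_{H^{20}}\lesssim\|\Delta p_n\|_{H^{19}}+\|Q^n\|\lesssim X^2(j^+j^-)(t,n).
\]
The kernel of $\nabla^3\Delta^{-1}$ and its derivatives are $O((|x|+|y|)^{-3})$ for $|x|\ge1$, and the integral of this bound in $y$ is $O(x^{-2})$. By Young's inequality in $y$,
\[
\|\nabla p_n\|_{H^{20}(S_x)}\lesssim\la x-n\ra^{-2}X^2(j^+j^-)(t,n).
\]
Since $\xi^++\xi^-=2t$, we have
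\begin{equation}\label{jj}
j^+j^-\lesssim\tau^{-2}(j^++j^-).
\end{equation}
Summing in $n$ with \eqref{a4} yields $\|\nabla p^0\|_{H^{20}(S_x)}\lesssim X^2\tau^{-2}(j^++j^-)$.

The fields $\bz^\mp$ are tangent to the wall, and $\chi(\xi^\pm-\xi)$ is annihilated by $\p_t\mp\p_x$. So \eqref{els} and the standard commutator estimate give
\[
|\p_te^\pm(t,\xi)|\lesssim X^3\la\xi\ra^{-2}\Big(\la\xi\ra^{-2}\la2t-\xi\ra^{-2}+\tau^{-2}\la\xi\ra^{-2}+\tau^{-2}\la2t-\xi\ra^{-2}\Big).
\]
By \eqref{a4}, the time integral of the right side is $O(X^3\la\xi\ra^{-4})$. Thus $X^2\lesssim\delta^2+X^3$, and $X\lesssim\delta$ by continuity. This bounds the $H^{20}$ norm as well, so the solution is global.
\end{proof}

Taking traces, we obtain for $k\le18$
\begin{equation}\label{F}
F^\pm_t\mp(1+F^\mp)F^\pm_x=\mp P_x,\qquad|\p_x^kF^\pm|\lesssim\delta j^\pm,\qquad|\p_x^kP_x|\lesssim\delta^2\tau^{-2}(j^++j^-).
\end{equation}
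Differentiating \eqref{els} in time shows also that $\p_t\bz^\pm$, $\p_t^2\bz^\pm$ and $\p_t\nabla p^0$ are bounded in $H^{18}$.

\section{Global regularity and asymptotic behavior of the boundary layer}\label{s3}

Throughout this section $N=12$ and $\eta=\psi/\sqrt\tau$. With $h=1+\frac12(f^++f^-)$, problem \eqref{bl} becomes
\begin{equation}\label{f}
L^\pm f^\pm=\mp P_x,\qquad L^\pm=\mathcal T^\pm-h^2\p_\psi^2,\qquad\mathcal T^\pm=\p_t\mp(1+f^\mp)\p_x=\p_t+(u\mp h)\p_x,
\end{equation}
with the wall conditions
\begin{equation}\label{wall}
f^+=f^-,\qquad f^+_\psi+f^-_\psi=0\qquad\text{on }\psi=0 .
\end{equation}
The reflection $x\mapsto-x$ exchanges the two signs, so we often treat only the sign $+$.

\subsection{The self-similar profile}\label{s31}

Solve the equation in \eqref{ode} with $\Theta(0)=0$ and $\Theta_\eta(0)=s$. Then
\[
\Theta_\eta=s\exp\Big(-\int_0^\eta\frac{r\dd r}{2(1+\Theta(r)/2)^2}\Big).
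\]
For small $s$ the solution is global and $|\Theta|\lesssim|s|$. Differentiating this formula shows that $\Theta_\eta$ and all its derivatives in $(s,\eta)$ are $O(e^{-\eta^2/5})$. Since $\Theta(\infty)=\sqrt\pi s+O(s^2)$, the inverse function theorem gives a smooth solution $\Theta(\beta,\eta)$ of \eqref{ode}. It satisfies $\Theta(0,\eta)=0$ and $|\p_\beta^k\p_\eta^l(\Theta-\beta)|\le C_{k,l}e^{-\eta^2/5}$. Define
\[
\Theta^\pm=\Theta(F^\pm,\eta),\qquad\sigma^\pm=-\tau^{-\frac12}\Theta_\eta(F^\mp,0)\,\psi e^{-\psi^2},\qquad\bar f^\pm=\Theta^\pm+\sigma^\pm,\qquad\bar h=1+\tfrac12(\bar f^++\bar f^-).
\]
The corrector $\sigma^\pm$ makes the pair $\bar f^\pm$ satisfy \eqref{wall}. By \eqref{F}, for $k\le N+1$ and $l\le2$,
\begin{equation}\label{prof}
\begin{gathered}
|\p_x^k\Theta^\pm|\lesssim\delta j^\pm\min\{1,\eta\},\qquad|\p_x^k\p_\psi^l(\Theta^\pm-F^\pm)|\lesssim\delta j^\pm\tau^{-\frac l2}e^{-\eta^2/5},\\
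\la\psi\ra|\p_x^k\p_\psi^l\sigma^\pm|\lesssim\delta j^\mp\tau^{-\frac12}e^{-\psi^2/2}.
\end{gathered}
\end{equation}
Let $r^\pm=\bar f^\pm_t\mp(1+\bar f^\mp)\bar f^\pm_x-\bar h^2\bar f^\pm_{\psi\psi}\pm P_x$. Equations \eqref{ode} and \eqref{F} give
\[
r^+=(F^--\bar f^-)\Theta^+_x+\big(1-\Theta_\beta(F^+,\eta)\big)P_x+\big((1+\tfrac12\Theta^+)^2-\bar h^2\big)\Theta^+_{\psi\psi}+\sigma^+_t-(1+\bar f^-)\sigma^+_x-\bar h^2\sigma^+_{\psi\psi}.
\]
Hence, by \eqref{jj}, \eqref{F} and \eqref{prof}, for $k\le N$,
\begin{equation}\label{res}
|\p_x^kr^+|\lesssim\delta\Big(\tau^{-2}(j^++j^-)e^{-\eta^2/5}+\tau^{-1}j^+e^{-\psi^2/2}+\tau^{-\frac12}j^-e^{-\psi^2/2}\Big).
\end{equation}
The perturbation $g^\pm=f^\pm-\bar f^\pm$ satisfies \eqref{wall} and
\begin{equation}\label{g}
L^\pm g^\pm=S^\pm\overset{def}{=}-r^\pm\pm g^\mp\bar f^\pm_x+\tfrac12(h+\bar h)(g^++g^-)\bar f^\pm_{\psi\psi}.
\end{equation}
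Its initial value $F^\pm-\bar f^\pm$ satisfies \eqref{wall} too, because $U(0,\cdot)=0$.

\subsection{Weights and energy functionals}

Let $M(s)=\la s\ra-s$ and $G=-M'=M/\la s\ra$. Then $G'=-\la s\ra^{-3}$ and $\frac12\la s\ra^{-2}\le G\le2$. Moreover $G\le\la s\ra^{-2}$ for $s\ge0$, and $G\ge1$ for $s\le0$. With an absolute constant $K\ge1$ to be chosen in Lemma \ref{Ltan}, set
\begin{gather*}
\omega_0=1+M(\xi^+)+M(\xi^-),\qquad\omega^\pm=K\omega_0+\psi^2G(\xi^\mp),\qquad W=e^{\frac{\psi^2}{8\tau}},\qquad\Omega^\pm=W\omega^\pm,\\
\Gamma^\pm=KG(\xi^\mp)+\psi^2\la\xi^\mp\ra^{-3},\qquad\Lambda^\pm=\Gamma^\pm+\omega^\pm/\tau .
\end{gather*}
The weights $\Omega^\pm$ increase in $\psi$ and coincide on the wall. All these weights have bounded logarithmic derivative in $x$, and $\Lambda^\pm\lesssim\omega^\pm$. From $\xi^++\xi^-=2t\ge0$ we get
\begin{equation}\label{w1}
\omega_0\lesssim\min\{\la\xi^+\ra,\la\xi^-\ra\},\qquad\tau G(\xi^\mp)\lesssim\la\xi^\pm\ra .
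\end{equation}
For the second bound, distinguish the cases $\xi^\pm\ge t$ and $\xi^\mp\ge t$. Direct differentiation gives
\begin{equation}\label{w2}
\mathcal T^\pm\omega^\pm=-(2+f^\mp)\Gamma^\pm+KG(\xi^\pm)f^\mp,\qquad|\omega^\pm_\psi|^2\le4\omega^\pm G(\xi^\mp).
\end{equation}
For a pair $\phi=\phi^\pm$, put
\[
\mathfrak d[\phi]=\sum_\pm\iint W\Big(\omega^\pm|\phi^\pm_\psi|^2+\omega^\pm\frac{\psi^2}{\tau^2}|\phi^\pm|^2+\Lambda^\pm|\phi^\pm|^2\Big)\dd x\dd\psi .
\]
We use the functions of $(t,\psi)$
\[
\sn_k^2=\sum_\pm\sum_{i\le k}\int\Omega^\pm|\p_x^ig^\pm|^2\dd x,\qquad\sq_k^2=\sum_\pm\sum_{i\le k}\int\Omega^\pm|\p_x^ig^\pm_\psi|^2\dd x,
\]
and the functionals
\[
E=\int\sn_N^2\dd\psi,\qquad E_1=\int\sq_{N-1}^2\dd\psi,\qquad D=\sum_{k\le N}\mathfrak d[\p_x^kg].
\]
Note that $E/\tau+\int\sq_N^2\dd\psi\le D$, and that $E(0)+E_1(0)\lesssim\delta^2$. We work under the a priori assumption
\begin{equation}\label{boot}
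E+E_1\le\delta_1^2,\qquad\delta\le\delta_1,
\end{equation}
with $\delta_1$ a small absolute constant. Put $\so=\delta\tau^{-\frac12}$ and $\sm=(\so+\sq_{N-1})\sn_N$. By \eqref{a1},
\begin{equation}\label{key}
\sup_\psi\sn_{N-1}\lesssim\delta_1,\qquad\sup_\psi\sn_N^2\lesssim\sqrt{ED},\qquad\int\sm^2\dd\psi\lesssim\delta^2D+E_1\sqrt{ED}\lesssim\delta_1^2D .
\end{equation}
In the last step we used $E_1\le\delta_1\sqrt D$. In particular $\|f^\pm\|_{H^{N-1}_x}\lesssim\delta_1$ at each $\psi$, and we may assume $|f^\pm|\le\frac1{10}$.

\subsection{Estimates of sources and products}

\begin{lemm}\label{Lsrc}
Let $\varpi^\pm=(\omega^\pm)^2/\Lambda^\pm$. Under \eqref{boot},
\[
\sum_\pm\sum_{k\le N}\iint W\varpi^\pm|\p_x^kS^\pm|^2\lesssim\delta^2\tau^{-1}+\delta^2D .
\]
\end{lemm}

\begin{proof}
We use the two bounds $\varpi^+\le\tau\omega^+$ and $\varpi^+\le(\omega^+)^2/G(\xi^-)$.

Consider first $r^+$. By the first bound and $\omega^+(j^\pm)^2\lesssim\la\psi\ra^2\la\xi^\pm\ra^{-3}$, the first two terms of \eqref{res} contribute $O(\delta^2\tau^{-\frac32})$ and $O(\delta^2\tau^{-1})$. For the third term we split the $x$-axis. Where $\xi^+\ge0$ we have $\omega_0\lesssim1+M(\xi^-)$, and the second bound gives the contribution
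\[
C\delta^2\tau^{-1}\int_\R\frac{(1+M(s))^2}{G(s)\la s\ra^4}\dd s\lesssim\delta^2\tau^{-1}.
\]
Where $\xi^+<0$ we have $\xi^->2t$, and the first bound gives $C\delta^2\int_{2t}^\infty\la s\ra^{-3}\dd s\lesssim\delta^2\tau^{-2}$.

For the other terms of $S^+$, \eqref{w1} yields
\begin{align*}
\varpi^+(j^+)^2\min\{1,\eta^2\}&\le\big(K\omega_0+\tau G(\xi^-)\big)\psi^2(j^+)^2\lesssim\psi^2\la\xi^+\ra^{-3}\le\Lambda^-,\\
\varpi^+(j^+)^2\tau^{-2}&\le\omega^+(j^+)^2/\tau\lesssim\min\{\Lambda^+,\Lambda^-\},\\
\varpi^+(j^-)^2\tau^{-1}e^{-\psi^2}&\lesssim\omega_0^2\,j^-/\tau\lesssim\omega_0/\tau\le\min\{\Lambda^+,\Lambda^-\}.
\end{align*}
With \eqref{prof}, these show that for $k\le N$,
\[
\varpi^+|\p_x^k\bar f^+_x|^2\lesssim\delta^2\Lambda^-,\qquad\varpi^+|\p_x^k\bar f^+_{\psi\psi}|^2\lesssim\delta^2\min\{\Lambda^+,\Lambda^-\}.
\]
Leibniz's rule concludes the proof. In products of two factors $g$, the one with fewer derivatives is bounded in $L^\infty$ by \eqref{key}.
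\end{proof}

By a \emph{monomial} we mean a smooth function of $h$, times a product of derivatives of $h$, times exactly one factor that is $g^\pm$ or a derivative of $g^\pm$, with at most $N$ derivatives in $x$ in total. It has \emph{type A} if it contains exactly one $\psi$-derivative and at least one differentiated factor $h$. It has \emph{type B} if it contains exactly two $\psi$-derivatives, on different factors.

\begin{lemm}\label{Lprod}
Under \eqref{boot}, monomials $\mathsf A$ and $\mathsf B$ of these types satisfy, at each $\psi$,
\[
\|\sqrt{\Omega^\pm}\mathsf A\|_{L^2_x}\lesssim\delta_1\sq_N+\sm,\qquad\sn_N\|\sqrt{\Omega^\pm}\mathsf B\|_{L^2_x}\lesssim\sm(\sq_N+\sm).
\]
\end{lemm}

\begin{proof}
Put the factor with the most $x$-derivatives in $L^2_x$. Each other factor has at most $N/2\le N-2$ of them and is put in $L^\infty_x$. By \eqref{prof}, \eqref{key} and \eqref{a2}, the factors obey the following bounds, up to constants.
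\[
\begin{array}{c|cccc}
&\p_x^ih\ (i\ge1)&\p_x^ih_\psi&\sqrt\Omega\,\p_x^ig&\sqrt\Omega\,\p_x^ig_\psi\\\hline
L^\infty_x,\ i\le N-2&\delta_1&\so+\sq_{N-1}&\sn_{N-1}&\sq_{N-1}\\
L^2_x,\ i\le N&\delta+\sn_N&\so+\sq_N&\sn_N&\sq_N
\end{array}
\]
For type A the resulting products are at most
\[
\delta_1\sq_N,\quad(\delta+\sn_N)\sq_{N-1},\quad(\so+\sq_N)\sn_{N-1},\quad\sm,\quad(\delta+\sn_N)(\so+\sq_{N-1})\sn_{N-1}.
\]
For type B they are at most $\so+\sq_{N-1}$ times one of these, or times $\sq_N$, or else $(\so+\sq_N)\sq_{N-1}$. Since $\sn_{N-1}\lesssim\delta_1$ and $(\so+\sq_{N-1})\sn_N=\sm$, both claims follow.
\end{proof}

Let $Z=h\p_x$. Since $\|h-1\|_{H^{N-1}_x}\lesssim\delta_1$, every weight $\mu$ with $|\mu_x|\lesssim\mu$ satisfies
\begin{equation}\label{Zeq}
\sum_{k\le N}\|\mu(Z^k\phi-h^k\p_x^k\phi)\|_{L^2_x}\lesssim\delta_1\sum_{k\le N}\|\mu\p_x^k\phi\|_{L^2_x}.
\end{equation}
Also, $\p_\psi Z^kg-h^k\p_x^kg_\psi$ is a sum of monomials of type A. By Lemma \ref{Lprod} and \eqref{key}, for small $\delta_1$,
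\begin{equation}\label{equiv}
\tilde E\overset{def}{=}\sum_\pm\sum_{k\le N}\iint\frac{\Omega^\pm}h|Z^kg^\pm|^2\sim E,\qquad\sum_{k\le N}\mathfrak d[Z^kg]\sim D .
\end{equation}

\subsection{Estimates of the tangential and normal derivatives}

\begin{lemm}\label{Ltan}
If $K$ is large and then $\delta_1$ is small, \eqref{boot} implies
\begin{equation}\label{tan}
\ddt\tilde E+cD\le C\delta^2\tau^{-1}.
\end{equation}
\end{lemm}

\begin{proof}
The equation for $h$ in \eqref{bl} can be written in the two forms
\begin{equation}\label{hh}
\mathcal T^\pm h=h(u\mp h)_x+h^2h_{\psi\psi},\qquad\Big(\frac1h\Big)_t+\Big(\frac{u\mp h}h\Big)_x=-h_{\psi\psi}.
\end{equation}
The first gives the commutator identity
\begin{equation}\label{comm}
[L^\pm,Z]\phi=2h^2(h_x\phi_{\psi\psi}-h_\psi\phi_{x\psi}),
\end{equation}
in which no transport term survives. The second gives, for any $\phi$,
\[
\Big(\frac{\phi^2}h\Big)_t+\Big((u\mp h)\frac{\phi^2}h\Big)_x=\frac2h\phi L^\pm\phi+(2h\phi\phi_\psi-h_\psi\phi^2)_\psi-2h\phi_\psi^2 .
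\]
Take $\phi=Z^kg^\pm$ with $k\le N$. Since $h_\psi=0$ on the wall, this pair satisfies \eqref{wall}. Multiply by $\Omega^\pm$, integrate, and sum over the signs. The wall terms cancel, because $\Omega^+=\Omega^-$ there. Omitting the signs and the sum,
\begin{equation}\label{id}
\ddt\iint\frac\Omega h\phi^2=\iint\Big(\frac{\mathcal T\Omega}h\phi^2-2h\Omega_\psi\phi\phi_\psi-2h\Omega\phi_\psi^2\Big)+\iint\Omega_\psi h_\psi\phi^2+2\iint\frac\Omega h\phi\big(Z^kS+[L,Z^k]g\big).
\end{equation}

\emph{The main terms.} Put $q=\psi\phi/(4\tau)$. The derivatives of $W$ and the last term of the first integral give
\[
-\iint\Omega\Big(\frac2hq^2+2hq\phi_\psi+2h\phi_\psi^2\Big)\le-\frac12\iint\Omega(q^2+\phi_\psi^2).
\]
By \eqref{w2}, $2hW|\omega_\psi\phi\phi_\psi|\le\frac14\Omega\phi_\psi^2+C_0WG(\xi^\mp)\phi^2$, with $C_0$ independent of $K$. Choose $K=2C_0+1$. Then the last term is absorbed by $-h^{-1}(2+f^\mp)W\Gamma\phi^2\le-W\Gamma\phi^2$. By \eqref{a1}, $\tau^{-1}\iint\Omega\phi^2\le8\iint\Omega|q\phi_\psi|$. So the first integral in \eqref{id} is at most
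\[
-c\,\mathfrak d[\phi]+C\sum_\pm\iint WG(\xi^\pm)|f^\mp||\phi^\pm|^2 .
\]

\emph{The transport of the weight.} Take the sign $+$ and split $f^-=\Theta^-+\sigma^-+g^-$. Since $|\Theta^-|\lesssim\delta j^-\lesssim\delta\Gamma^+$, the first part contributes $O(\delta D)$. By \eqref{prof} and \eqref{key}, the second contributes at most $C\delta\tau^{-\frac12}\sup_\psi\sn_N^2\lesssim\delta D$. For the third, Cauchy--Schwarz gives
\[
\Big(\int|g^-|\dd\psi\Big)^2\le\int\frac{\dd\psi}{\Gamma^-}\int\Gamma^-|g^-|^2\dd\psi\lesssim G(\xi^+)^{-\frac12}\la\xi^+\ra^{\frac32}\int\Gamma^-|g^-|^2\dd\psi .
\]
Now $G(\xi^+)^{\frac32}\la\xi^+\ra^{\frac32}=M(\xi^+)^{\frac32}\le\omega_0^2$. Together with \eqref{a2} this gives
\[
\sup_x\frac{G(\xi^+)}{\omega_0}\int|g^-|\dd\psi\lesssim\sqrt D .
\]
By \eqref{a1}, the third part therefore contributes at most
\[
C\sqrt D\int\sup_\psi\big(\Omega^+|\phi^+|^2\big)\dd x\lesssim\sqrt D\sqrt{ED}\le\delta_1D .
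\]

\emph{The second integral and the source.} By \eqref{w2}, $\iint\Omega^{-1}\Omega_\psi^2\phi^2\lesssim D$. Also $\|\sqrt\Omega h_\psi\phi\|_{L^2_x}\lesssim\sm$. So the second integral is $O(\delta_1D)$, by \eqref{key}. By Cauchy--Schwarz, \eqref{Zeq} and Lemma \ref{Lsrc}, the term with $Z^kS$ is at most $C\sqrt D(\delta\tau^{-\frac12}+\delta\sqrt D)$.

\emph{The commutator.} By \eqref{comm}, $h^{-1}[L,Z^k]g^\pm$ is a sum of monomials with two $\psi$-derivatives and at least one differentiated factor $h$. Their coefficients are the same for both signs. Whenever both $\psi$-derivatives fall on one factor, we pull one out. This gives
\[
h^{-1}[L,Z^k]g^\pm=\p_\psi\mathsf A^\pm+\mathsf B^\pm,
\]
with sums of monomials of types A and B. On the wall $\mathsf A^++\mathsf A^-=0$, because each monomial contains either $\p_x^ih_\psi=0$ or $\p_x^ig^\pm_\psi$. We may thus integrate by parts. Lemma \ref{Lprod} and \eqref{key} bound the contribution by
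\[
C\sqrt D\,\|\delta_1\sq_N+\sm\|_{L^2_\psi}+C\int\sm(\sq_N+\sm)\dd\psi\lesssim\delta_1D .
\]
Summing over $k$ and using \eqref{equiv} proves \eqref{tan}.
\end{proof}

\begin{lemm}\label{Lnor}
Let $D_1=\sum_\pm\sum_{k\le N-1}\iint\Omega^\pm|\p_x^kg^\pm_{\psi\psi}|^2$. Under \eqref{boot},
\begin{equation}\label{nor}
\ddt E_1+cD_1\le C(D+E+\delta^2).
\end{equation}
\end{lemm}

\begin{proof}
Write \eqref{g} as
\[
g^\pm_t-g^\pm_{\psi\psi}=J^\pm\overset{def}{=}(h^2-1)g^\pm_{\psi\psi}\pm(1+f^\mp)g_x^\pm+S^\pm .
\]
Since $\|f^\pm\|_{H^{N-1}_x}\lesssim\delta_1$ and $\omega^\pm\lesssim\varpi^\pm$, Lemma \ref{Lsrc} gives
\[
\sum_{k\le N-1}\iint\Omega|\p_x^kJ|^2\lesssim\delta_1^2D_1+E+\delta^2+\delta^2D .
\]
Let $\phi=\p_x^kg$ with $k\le N-1$, and now put $q=\psi\phi_\psi/(4\tau)$. Multiply the equation of $\phi$ by $-(\Omega\phi_\psi)_\psi$. The wall terms $\Omega\phi_t\phi_\psi$ cancel in the sum over the signs. As $|\omega_t|+|\omega_\psi|\lesssim\omega$, we find
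\[
\frac12\ddt\iint\Omega\phi_\psi^2+\iint\Omega(q^2+q\phi_{\psi\psi}+\phi_{\psi\psi}^2)\le C\iint\Omega\big(|\phi_\psi|+|\p_x^kJ|\big)\big(|\phi_\psi|+|\phi_{\psi\psi}|+|q|\big).
\]
Young's inequality and $E_1\le D$ give \eqref{nor}.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}\label{s35}

We work in the class where $E$ and $E_1$ are continuous and $D$ and $D_1$ are locally integrable in time. In this class the computations above are justified by mollification in $x$.

Local existence for small $E+E_1$ follows from the usual iteration, since \eqref{g} loses no derivative. Indeed, freeze the coefficients and the source, and glue $g^+(\psi)$ to $g^-(-\psi)$. The conditions \eqref{wall} say that the glued function is $C^1$ across $\psi=0$. It solves a scalar linear equation on $\R^2$, parabolic in $\psi$, whose drift is smooth in $x$. This equation is solved by adding a vanishing multiple of $\p_x^2$. The estimates of Lemmas \ref{Ltan} and \ref{Lnor} apply to it with $\p_x$ in place of $Z$ and without the factor $1/h$. The transport terms now contribute $O(\delta_1^2)$ to the right side, which is harmless for a short time. So the iterates stay bounded on a time interval of fixed length. They converge by the $L^2$ estimate for differences, which also gives uniqueness.

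As long as \eqref{boot} holds, \eqref{tan} and $D\gtrsim\tilde E/\tau$ give
\[
\ddt\tilde E\le\frac{C\delta^2-c\tilde E}\tau .
\]
Hence $E\lesssim\delta^2$, and then \eqref{tan} shows that the integral of $D$ over any interval of length at most one is $O(\delta^2)$. If $t\ge1$, there is thus $s\in[t-1,t]$ with $E_1(s)\le D(s)\lesssim\delta^2$. If $t<1$, take $s=0$. Integrating \eqref{nor} from $s$ to $t$ gives $E_1(t)\lesssim\delta^2$.

For $\delta_0$ small compared with $\delta_1$, this improves \eqref{boot}. The solution is therefore global, with $E+E_1\lesssim\delta^2$. Together with \eqref{prof} and \eqref{a1}, this gives \eqref{T2e} and the pointwise bound. \qed

\subsection{Estimate of the first order time derivative}

Fix $T>0$. For $q\in\{2,\infty\}$, let $\mathcal L^q$ be the class of functions $\phi(t,x,\psi)$ such that
\[
\sup_\psi e^{\lambda\psi}|\phi|\in L^q\big(0,T;L^2(\R)\cap L^\infty(\R)\big)\qquad\text{for every }\lambda>0 .
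\]
It is stable under $\int_\psi^\infty$ and under multiplication by functions of polynomial growth in $\psi$.

\begin{lemm}\label{Ltime}
Let $\phi$ be $u-U$ or $h-H$. Then $e^{\lambda\psi}\phi\in W^{1,\infty}(0,T;L^2_\psi H^{10}_x)$ for every $\lambda>0$. For $k\le8$, the functions $\p_x^k\phi$ and $\p_x^k\phi_\psi$ lie in $\mathcal L^\infty$, and $\p_x^k\phi_t$ and $\p_x^k\phi_{\psi\psi}$ lie in $\mathcal L^2$.
\end{lemm}

\begin{proof}
Constants may depend on $T$ and $\lambda$ here. The claims hold for $\bar f^\pm-F^\pm$, so it suffices to prove them for $g$. Let $|\cdot|_k$ be the norm of $e^{\lambda\psi}(\cdot)$ in $L^2_\psi H^k_x$. Since $e^{2\lambda\psi}\lesssim W$, the functions $|g_{\psi\psi}|_{11}$ and $|g_t|_{11}$ lie in $L^2(0,T)$. The pair $\dot g=g_t$ satisfies \eqref{wall} and
\[
\dot g_t-\dot g_{\psi\psi}=\big((h^2-1)\dot g_\psi\big)_\psi-2hh_\psi\dot g_\psi+2hh_tg_{\psi\psi}+I,\qquad I^\pm=\p_t\big(\pm(1+f^\mp)g_x^\pm+S^\pm\big),
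\]
where $|I|_{10}\in L^2(0,T)$. Estimate $\dot g$ in the norm $|\cdot|_{10}$. The wall terms cancel as before, and the first term on the right is absorbed because $h-1$ is small. By \eqref{a1}, the next two terms contribute at most
\[
C\big(|\dot g_\psi|_{10}+|g_{\psi\psi}|_{10}\big)|\dot g|_{10}+C\big(\sqrt{E_1}\,|\dot g_\psi|_{10}+|g_{\psi\psi}|_{10}|\dot g|_{10}\big)|\dot g|_{10}^{\frac12}|\dot g_\psi|_{10}^{\frac12}.
\]
Therefore
\[
\ddt|\dot g|_{10}^2+c|\dot g_\psi|_{10}^2\le C\big(1+|g_{\psi\psi}|_{10}^2\big)\big(1+|\dot g|_{10}^2\big)+|I|_{10}^2 .
\]
The initial value $g(0)$ is smooth in $\psi$ and satisfies \eqref{wall}. So $|\dot g(0)|_{10}<\infty$, and the computation is justified by difference quotients in $t$. By Gronwall's inequality, $|\dot g|_{10}\in L^\infty(0,T)$ and $|\dot g_\psi|_{10}\in L^2(0,T)$. The remaining claims follow from \eqref{a1}, \eqref{a2} and the identity $h^2g^\pm_{\psi\psi}=\mathcal T^\pm g^\pm-S^\pm$.
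\end{proof}

\section{Approximate solutions in flux coordinates}\label{s4}

Fix $T>0$ and put $\ell=\sqrt\ve$. Let $A^0$ and $\Phi^0$ be the functions vanishing on the wall with $\bB^0=\nabla^\perp A^0$ and $\bv^0=\nabla^\perp\Phi^0$. Then $A^0_t+\bv^0\cdot\nabla A^0=0$. Since $A^0_y=1+O(\delta)$, we can use $a=A^0(t,x,y)\ge0$ as a coordinate. Let $y=Y^0(t,x,a)$ be the inverse, and let $\Psi^0$ and $\Pi^0$ be $\Phi^0$ and $p^0$ expressed in $(t,x,a)$.

To any triple $(Y,\Psi,\Pi)$ of functions of $(t,x,a)$ we associate
\begin{equation}\label{fields}
\bar\bB=\frac{(1,Y_x)}{Y_a},\qquad\alpha=\Psi_a,\qquad\bar\bv=\alpha\bar\bB-\Psi_x\be_2,
\end{equation}
the operator $\mathbb L=\p_t+\bar v_1\p_x-\ve\big(\p_x^2-2\bar B_2\p_x\p_a+|\bar\bB|^2\p_a^2\big)$, and the residual $\bR=(\bR_1,\bR_2)$ with
\begin{equation}\label{R}
\bR_1=\mathbb L\bar\bv-\bar B_1\bar\bB_x+(\Pi_x-\bar B_2\Pi_a,\ \bar B_1\Pi_a),\qquad\bR_2=\mathbb L\bar\bB-\bar B_1\bar\bv_x .
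\end{equation}
For $(Y^0,\Psi^0,\Pi^0)$, the pair $(\bar\bv,\bar\bB)$ is the ideal solution in the new coordinates, which we call $\hat\bX^0$. By the chain rule, its residual with $\ve=0$ vanishes.

\subsection{The outer corrector}

The layer displaces the outer flow through
\[
d_1=\int_0^\infty\Big(\frac1h-\frac1H\Big)\dd\psi,\qquad d_2=\int_0^\infty\Big(\frac uh-\frac UH\Big)\dd\psi .
\]
By Lemma \ref{Ltime}, $d_1,d_2\in W^{1,\infty}(0,T;H^{10}(\R))$, and both vanish at $t=0$. By \eqref{F}, $(1/H)_t+(U/H)_x=0$. Subtracting this from \eqref{hh} and using $h_\psi|_{\psi=0}=0$, we get $\p_td_1+\p_xd_2=0$.

We solve the linearization of \eqref{ideal} for $\bv^1=\nabla^\perp\Phi^1$, $\bB^1=\nabla^\perp A^1$ and $p^1$:
\begin{equation}\label{lin}
\left\{\begin{array}{l}
\bv^1_t+\bv^0\cdot\nabla\bv^1+\bv^1\cdot\nabla\bv^0+\nabla p^1=\bB^0\cdot\nabla\bB^1+\bB^1\cdot\nabla\bB^0,\\
A^1_t+\bv^0\cdot\nabla A^1+\bv^1\cdot\nabla A^0=0,\\
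(\Phi^1,A^1)|_{y=0}=(d_2-Ud_1,\,-Hd_1),\qquad(\Phi^1,A^1)|_{t=0}=\mathbf 0 .
\end{array}\right.
\end{equation}
The boundary values are consistent with the second equation. Indeed, on the wall its left side equals
\[
-H(\p_td_1+\p_xd_2)-d_1(H_t+UH_x-HU_x)=0 .
\]
Subtract the boundary values multiplied by $e^{-y}$. This leaves a problem for fields tangent to the wall, with sources in $L^\infty(0,T;H^8)$, and the magnetic source is divergence free and tangent. After the pressure is eliminated by its Neumann problem, the sum and the difference of the two fields solve linear transport equations along $\bv^0\mp\bB^0$. These are coupled by operators bounded on $H^8$, so the problem is solvable on $[0,T]$; compare \cite[Section 2.3]{LXY2}. We obtain $\bv^1,\bB^1\in L^\infty H^8\cap W^{1,\infty}H^7$ and $\nabla p^1\in L^\infty H^7$. The second equation gives $A^1\in W^{1,\infty}L^2$.

Define, with the right sides evaluated at $y=Y^0(t,x,a)$,
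\[
Y^1=-A^1/B_1^0,\qquad\Psi^1=\Phi^1+v_1^0Y^1,\qquad\Pi^1=p^1+p^0_yY^1 .
\]
These are the derivatives at $s=0$ of the flux coordinate representation of $(A^0+sA^1,\Phi^0+s\Phi^1,p^0+sp^1)$. That family solves the ideal equations up to $O(s^2)$. Hence $(Y^1,\Psi^1,\Pi^1)$ solves the linearization of the equations $\bR=0$, $\ve=0$, at $(Y^0,\Psi^0,\Pi^0)$. On $a=0$ we have $Y^1=d_1$ and $\Psi^1=d_2$.

\subsection{The composite approximation}

With $\psi=a/\ell$, define
\begin{equation}\label{comp}
\begin{aligned}
Y&=Y^0+\ell Y^1-\ell\int_\psi^\infty\Big(\frac1h-\frac1H\Big)\dd\psi',\qquad\qquad\Pi=\Pi^0+\ell\Pi^1,\\
\Psi&=\Psi^0+\ell\Psi^1-\ell\int_\psi^\infty\Big(\frac uh-\frac UH\Big)\dd\psi'-\ell^2\Psi^1_a(t,x,0)\,\psi e^{-\psi^2}.
\end{aligned}
\end{equation}
Put $\hat\bX^b=((u-U)\be_1,(h-H)\be_1)$, a function of $(t,x,\psi)$. Let $\mathcal O$ be the space of functions $\phi(t,x,a)$ with $\phi\in L^\infty(0,T;L^2)$ and $\phi_a\in L^\infty$.

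\begin{lemm}\label{Lapp}
There is $\ve_T>0$ such that the following hold on $[0,T]$, uniformly for $\ve\le\ve_T$.
\begin{itemize}
\item[(i)] $\frac12\le Y_a\le2$ and $|\alpha|\le\frac12$. On $a=0$ we have $Y=\Psi=\alpha=0$, and hence $\bar\bv=\mathbf 0$ and $\bar B_2=0$. At $t=0$ we have $(Y,\Psi)=(Y^0,\Psi^0)$.
\item[(ii)] There is $\gamma\in L^2(0,T)$, $\gamma\ge1$, such that each $\phi\in\{\bar\bv,\bar\bB,\alpha\}$ satisfies
\[
|\phi|+|\phi_x|+\ell|\phi_a|+\ell|\phi_{xa}|+|\Pi_a|\lesssim1,\qquad|\phi_t|+\ve|\phi_{aa}|\lesssim\gamma(t).
\]
Moreover $\p_a\bar B_1|_{a=0}$ is bounded in $L^\infty(0,T;L^2\cap L^\infty)$.
\item[(iii)] $\bR=\ell^2\bR^o+\ell\bR^b(t,x,a/\ell)$, with $\bR^o$ bounded in $\mathcal O$ and $\bR^b$ bounded in $\mathcal L^2$.
\item[(iv)] $(\bar\bv,\bar\bB)=\hat\bX^0+\hat\bX^b+\ell\mathbf Q^o+\ell\mathbf Q^b(t,x,a/\ell)$, with $\mathbf Q^o$ bounded in $\mathcal O$ and $\mathbf Q^b$ bounded in $\mathcal L^\infty$. Also $Y=\ell\zeta(t,x,a/\ell)+O(a^2+\ell a)$.
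\end{itemize}
The function $\gamma$ is bounded in $L^2(0,T)$ independently of $\ve$.
\end{lemm}

\begin{proof}
On $a=0$ we have $(Y^0_a,\Psi^0_a)=(1/H,U/H)$. Part (i) thus follows from \eqref{comp} and Theorems \ref{T1} and \ref{T2}. Integrating $Y_a=1/h+(Y^0_a-1/H)+\ell Y^1_a$ gives the expansion of $Y$.

By \eqref{fields}, $(\bar\bv,\bar\bB)=\mathcal F(\by)$ for a smooth function $\mathcal F$ of $\by=(Y_a,\Psi_a,Y_x,\Psi_x)$. Let $\by^o$ be the vector associated with the outer triple $(Y^0+\ell Y^1,\Psi^0+\ell\Psi^1,\Pi)$. Then
\[
\by=\by^o+\by^b+\ell\by^r,\qquad\by^b=\Big(\frac1h-\frac1H,\frac uh-\frac UH,0,0\Big),\qquad\by^o(t,x,\ell\psi)=\by^*+O(\ell\la\psi\ra),
\]
where $\by^*=(1/H,U/H,0,0)$. The last expansion can be differentiated once in $t$ or twice in $(x,\psi)$. By Lemma \ref{Ltime}, the functions $\by^b$ and $\by^r$ have the following property:
\begin{equation}\label{cls}
\phi,\ \phi_x,\ \phi_{xx},\ \phi_\psi,\ \phi_{x\psi}\ \text{ are bounded in }\mathcal L^\infty,\qquad\phi_t,\ \phi_{\psi\psi}\ \text{ are bounded in }\mathcal L^2 .
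\end{equation}
Note that $\mathcal F(\by^*+\by^b)-\mathcal F(\by^*)=\hat\bX^b$. Write both this difference and $\mathcal F(\by)-\mathcal F(\by^o)$ by Taylor's formula with integral remainder, and subtract. This gives
\begin{equation}\label{dec}
(\bar\bv,\bar\bB)=\mathcal F(\by^o)+\hat\bX^b+\ell\mathbf Q^b,\qquad\mathbf Q^b\text{ satisfies \eqref{cls}}.
\end{equation}
Parts (ii) and (iv) follow. For the wall value of $\p_a\bar B_1$ we use that the only term of order $\ell^{-1}$ is $\ell^{-1}h_\psi$, which vanishes there.

Let $\ell^2\bR^o$ be the residual of the outer triple. Its inviscid terms of orders $1$ and $\ell$ vanish by construction, so $\bR^o$ is bounded in $\mathcal O$ by Taylor's formula. Now insert \eqref{dec} in \eqref{R}. Every term of $\bR-\ell^2\bR^o$ contains a layer factor. Replace each outer factor by its leading wall value; the error $O(\ell\la\psi\ra)$ is absorbed by the layer factor. These wall values are $U$ and $H$ for the first components and zero for the second components. For $\Pi_a$ the wall value is zero, because $p^0_y|_{y=0}=0$. Up to $\ell$ times a function bounded in $\mathcal L^2$, the second components of $\bR_1$ and $\bR_2$ therefore vanish, and the first components equal
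\begin{gather*}
(u_t+uu_x-hh_x-h^2u_{\psi\psi})-(U_t+UU_x-HH_x),\\
(h_t+uh_x-hu_x-h^2h_{\psi\psi})-(H_t+UH_x-HU_x).
\end{gather*}
Both expressions are zero by \eqref{bl} and \eqref{F}. This proves (iii).
\end{proof}

\section{Convergence rate of global solutions}\label{s5}

For fixed $\ve>0$, problem \eqref{mhd}--\eqref{bc} has a unique global solution with
\[
(\bv^\ve,\bB^\ve-\be_1)\in C([0,T];H^1)\cap L^2(0,T;H^2)\cap H^1(0,T;L^2)\qquad\text{for all }T,
\]
and $\|(\bv^\ve,\bB^\ve-\be_1)\|$ is nonincreasing. This is the classical two dimensional theory \cite{DL,ST}, whose proof is the same in the half plane. We drop the index $\ve$ and assume $\ve\le\ve_T$.

Let $\mathcal P=\p_t+\bv\cdot\nabla-\ve\Delta$. By \eqref{bc}, $\bB=\nabla^\perp A$, where
\[
\mathcal PA=0,\qquad A|_{y=0}=0 .
\]
The maximum principle gives $A\ge0$. Since $\mathcal P(A-y)=-v_2$, we also have $\|A-y\|\lesssim1$ on $[0,T]$.

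For a function $\phi(t,x,a)$ we write $\phi^\circ=\phi(t,x,A(t,x,y))$, the composition with the flux function of the \emph{exact} solution. The errors are
\[
\bw=\bv-\bar\bv^\circ,\qquad\bb=\bB-\bar\bB^\circ,\qquad\bW=(\bw,\bb).
\]
By Lemma \ref{Lapp}(i), $\bW=\mathbf 0$ at $t=0$, and $\bw=\mathbf 0$, $b_2=0$, $\alpha^\circ=0$ on the wall.

\subsection{Composition with the flux function}

The map $y\mapsto A$ is not known to be invertible. The next lemma replaces this property.

\begin{lemm}\label{Lcomp}
Let $\mathsf e=Y^\circ-y$ and $\mathcal N=\{|\mathsf e|>y/2\}$. Then
\begin{equation}\label{bad}
\|\mathsf e/y\|+|\mathcal N|^{\frac12}\lesssim\|\bb\|,\qquad y/4\le A\le3y\quad\text{outside }\mathcal N .
\end{equation}
If $\phi\in\mathcal O$, then $\|\phi^\circ\|\lesssim\|\phi\|_{\mathcal O}$. If $|\phi|\le\varrho(x)e^{-a/\ell}$, then $\|\phi^\circ\|\lesssim\|\varrho\|_{L^2\cap L^\infty}(\ell^{\frac12}+\|\bb\|)$.
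\end{lemm}

\begin{proof}
The function $\mathsf e$ vanishes on the wall, and $\mathsf e_y=Y_a^\circ B_1-1=Y_a^\circ b_1$. Hardy's inequality and $a/2\le Y\le2a$ give \eqref{bad}. The second claim follows from $|\phi^\circ-\phi(t,x,y)|\le\|\phi_a\|_{L^\infty}|A-y|$. For the third, integrate separately over $\mathcal N$ and its complement.
\end{proof}

\subsection{Relative energy estimate}

\begin{lemm}\label{Lrel}
If $\ve$ is small, depending on $T$, then
\begin{equation}\label{rel}
\sup_{0\le t\le T}\|\bW\|^2+\ve\int_0^T\|\nabla\bW\|^2\dd t\lesssim\ve^{\frac32}.
\end{equation}
\end{lemm}

\begin{proof}
Since $\mathcal PA=0$ and $\bB\cdot\nabla A=0$, the chain rule gives
\[
\mathcal P\phi^\circ=(\mathbb L\phi)^\circ+w_1\phi_x^\circ+2\ve b_2\phi_{xa}^\circ-\ve\big(|\bB|^2-|\bar\bB^\circ|^2\big)\phi_{aa}^\circ,\qquad\bB\cdot\nabla\phi^\circ=(\bar B_1\phi_x)^\circ+b_1\phi_x^\circ .
\]
The large derivative $\phi_a$ does not occur in these formulas. Moreover $\nabla\Pi^\circ=(\Pi_x^\circ-B_2\Pi_a^\circ,B_1\Pi_a^\circ)$. Subtracting \eqref{R} from \eqref{mhd} and using Lemma \ref{Lapp}(ii), we obtain
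\begin{equation}\label{err}
\begin{gathered}
\mathcal P\bw-\bB\cdot\nabla\bb+\nabla(p-\Pi^\circ)=-\bR_1^\circ+\mathbf N_1,\qquad\mathcal P\bb-\bB\cdot\nabla\bw=-\bR_2^\circ+\mathbf N_2,\\
|\mathbf N_1|+|\mathbf N_2|\lesssim\gamma\,(|\bW|+|\bW|^2).
\end{gathered}
\end{equation}
From now on $\alpha$ stands for $\alpha^\circ$. Since $\nabla^\perp\Psi^\circ=\alpha\bB-\Psi_x^\circ\be_2$, formula \eqref{fields} yields the exact identity
\begin{equation}\label{div}
\bw-\alpha\bb=\bv-\nabla^\perp\Psi^\circ .
\end{equation}
So $\bw-\alpha\bb$ is divergence free and vanishes on the wall. It is therefore orthogonal to the pressure gradient in \eqref{err}, which lies in $L^2$ by Lemma \ref{Lcomp}. Define
\[
\mathcal E=\frac12\int\big(|\bw|^2+|\bb|^2-2\alpha\,\bw\cdot\bb\big),\qquad\tfrac14\|\bW\|^2\le\mathcal E\le\|\bW\|^2 .
\]
Multiply the equations \eqref{err} by $\bw-\alpha\bb$ and $\bb-\alpha\bw$ respectively, add, and integrate. With $D_t=\p_t+\bv\cdot\nabla$, the material derivatives give $\ddt\mathcal E+\int(D_t\alpha)\bw\cdot\bb$. The terms with $\bB\cdot\nabla$ give $-\frac12\int(\bB\cdot\nabla\alpha)|\bW|^2$. Since $|\alpha|\le\frac12$, we arrive at
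\begin{equation}\label{E1}
\begin{aligned}
\ddt\mathcal E+\frac\ve2\|\nabla\bW\|^2\lesssim{}&\int\big(|D_t\alpha|+|\bB\cdot\nabla\alpha|\big)|\bW|^2+\ve\int|\nabla\alpha||\bW||\nabla\bW|\\
&+\int\big(|\bR^\circ|+|\mathbf N_1|+|\mathbf N_2|\big)|\bW|+\ve\int_{y=0}|b_1\p_yb_1|\dd x .
\end{aligned}
\end{equation}

We estimate the terms on the right. We have
\[
\bB\cdot\nabla\alpha=B_1(\Psi_{ax})^\circ,\qquad D_t\alpha=(\Psi_{at})^\circ+v_1(\Psi_{ax})^\circ+\ve(\Psi_{aa})^\circ\Delta A ,
\]
and $|\Delta A|\lesssim|\nabla\bB|\lesssim|\nabla\bb|+\ell^{-1}(1+|\bb|)$. By Lemma \ref{Lapp}(ii),
\[
|D_t\alpha|+|\bB\cdot\nabla\alpha|\lesssim\gamma+|\bW|+\ell|\nabla\bW|,\qquad\ell|\nabla\alpha|\lesssim1+|\bW| .
\]
By Lemmas \ref{Lapp}(iii) and \ref{Lcomp}, after enlarging $\gamma$ within $L^2(0,T)$,
\[
\|\bR^\circ\|\lesssim\gamma\,(\ell^{\frac32}+\|\bW\|).
\]
On the wall, \eqref{bc} gives $\p_yb_1=-B_1\,\p_a\bar B_1|_{a=0}$. By Lemma \ref{Lapp}(ii) and the trace inequality in \eqref{a3}, the last term of \eqref{E1} is at most
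\[
C\ve\big(\|\bb\|^{\frac12}\|\nabla\bb\|^{\frac12}+\|\bb\|\|\nabla\bb\|\big)\lesssim\ell^3+\ell\|\bW\|\|\nabla\bW\| .
\]
Young's inequality now turns \eqref{E1} into
\[
\ddt\mathcal E+\frac\ve4\|\nabla\bW\|^2\lesssim\gamma^2\|\bW\|^2+\gamma\|\bW\|_{L^3}^3+\|\bW\|_{L^4}^4+\ell^3 .
\]
By \eqref{a3}, $\gamma\|\bW\|_{L^3}^3+\|\bW\|_{L^4}^4\lesssim\gamma^2\|\bW\|^2+\|\bW\|^2\|\nabla\bW\|^2$. Hence
\[
\ddt\mathcal E+\Big(\frac\ve4-C_1\mathcal E\Big)\|\nabla\bW\|^2\le C\gamma^2\mathcal E+C\ve^{\frac32},\qquad\mathcal E(0)=0 .
\]
As long as $C_1\mathcal E\le\ve/8$, Gronwall's inequality gives \eqref{rel}. Since $\ve^{\frac32}=o(\ve)$, this condition persists up to time $T$ when $\ve$ is small.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}

It remains to return to the variable $y$. Write $\bX=(\bv,\bB)$, $\bX^0=(\bv^0,\bB^0)$ and $\bX^b=(u^b\be_1,h^b\be_1)$. Lemmas \ref{Lapp}(iv), \ref{Lcomp} and \ref{Lrel} give
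\begin{equation}\label{fin1}
\big\|\bX-\hat\bX^0(t,x,A)-\hat\bX^b(t,x,A/\ell)\big\|\lesssim\ell,\qquad\|\mathsf e/y\|+|\mathcal N|^{\frac12}\lesssim\ell^{\frac32}.
\end{equation}
Below, $\varrho(t,x)$ denotes functions in $L^\infty(0,T;L^2\cap L^\infty)$ supplied by Lemma \ref{Ltime}.

\emph{The outer part.} Since $\bX^0=\hat\bX^0(t,x,A^0)$, we have $|\hat\bX^0(t,x,A)-\bX^0|\lesssim|A-A^0|$. The difference $A-A^0$ vanishes on the wall and at $t=0$, and
\[
\mathcal P(A-A^0)=-(\bv-\bv^0)\cdot\nabla A^0+\ve\Delta A^0 .
\]
The layer part of $\bv$ is horizontal, and $|A^0_x|\lesssim\min\{y,1\}$. By \eqref{bad} and \eqref{fin1},
\[
\big\|(u-U)(t,x,A/\ell)\,A^0_x\big\|\lesssim\big\|\varrho\,ye^{-y/(4\ell)}\big\|+|\mathcal N|^{\frac12}\lesssim\ell^{\frac32}.
\]
Thus $\|\mathcal P(A-A^0)\|\lesssim\ell+\|A-A^0\|$. The $L^2$ estimate and Gronwall's inequality give $\|A-A^0\|\lesssim\ell$, and so
\begin{equation}\label{fin2}
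\|\hat\bX^0(t,x,A)-\bX^0\|\lesssim\ell .
\end{equation}

\emph{The layer part.} By \eqref{zeta}, $\hat\bX^b(t,x,A/\ell)=\bX^b(t,x,\zeta^*)$ with $\zeta^*=\zeta(t,x,A/\ell)$. Outside $\mathcal N$, Lemma \ref{Lapp}(iv) and \eqref{bad} give
\[
\zeta^*\ge\frac y{8\ell},\qquad\Big|\zeta^*-\frac y\ell\Big|\lesssim\frac{|\mathsf e|+y^2+\ell y}\ell .
\]
Since $|\p_\zeta\bX^b|\le\varrho e^{-\zeta}$, it follows that outside $\mathcal N$
\[
|\bX^b(t,x,\zeta^*)-\bX^b(t,x,y/\ell)|\lesssim\frac{|\mathsf e|}y+\ell\varrho\,e^{-y/(16\ell)}.
\]
On $\mathcal N$ the left side is bounded. By \eqref{fin1},
\begin{equation}\label{fin3}
\big\|\hat\bX^b(t,x,A/\ell)-\bX^b(t,x,y/\ell)\big\|\lesssim\ell^{\frac32}.
\end{equation}

Estimates \eqref{fin1}--\eqref{fin3} prove \eqref{T3e} for all sufficiently small $\ve$. For the remaining $\ve\le1$ it follows from the energy bound, after enlarging $C_T$. Finally, $\|\bX^b(t,x,y/\ell)\|=\ve^{\frac14}\|(u^b,h^b)\|_{L^2_{x,\zeta}}$, which gives \eqref{T3r}. The constant $\delta_0$ was fixed in Theorems \ref{T1} and \ref{T2} and in the bounds of Lemma \ref{Lapp}(i), independently of $T$. \qed

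\appendix
\section{Some useful inequalities}\label{app}

\begin{lemm}
Let $\mu>0$ be nondecreasing on $\R_+$, and let $\sqrt\mu\,\phi$ and $\sqrt\mu\,\phi_\psi$ be square integrable. Then
\begin{equation}\label{a1}
\sup_\psi\mu\phi^2\le2\int_0^\infty\mu|\phi\phi_\psi|\dd\psi,\qquad\int_0^\infty\mu\phi^2\dd\psi\le2\int_0^\infty\psi\mu|\phi\phi_\psi|\dd\psi .
\end{equation}
If instead $\mu>0$ is a function of $x\in\R$ with $|\mu_x|\lesssim\mu$, then
\begin{equation}\label{a2}
\sup_x\mu\phi^2\lesssim\int_\R\mu(\phi^2+\phi_x^2)\dd x .
\end{equation}
\end{lemm}

\begin{proof}
We have $\mu(\psi)\phi(\psi)^2\le2\int_\psi^\infty\mu|\phi\phi_\psi|$. Taking the supremum, or integrating in $\psi$, gives \eqref{a1}. For \eqref{a2}, integrate $(\mu\phi^2)_x$.
\end{proof}

We also use the following standard facts. For $\phi\in H^1(\R^2_+)$,
\begin{equation}\label{a3}
\|\phi\|_{L^3}^3\lesssim\|\phi\|^2\|\nabla\phi\|,\qquad\|\phi\|_{L^4}^4\lesssim\|\phi\|^2\|\nabla\phi\|^2,\qquad\|\phi(\cdot,0)\|_{L^2(\R)}^2\le2\|\phi\|\|\phi_y\| .
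\end{equation}
Hardy's inequality states that $\|\phi/y\|\le2\|\phi_y\|$ if $\phi$ vanishes on the wall. Finally, for $s_1,s_2\in\R$,
\begin{equation}\label{a4}
\int_\R\la s-s_1\ra^{-2}\la s-s_2\ra^{-2}\dd s+\sum_{n\in\mathbb Z}\la n-s_1\ra^{-2}\la n-s_2\ra^{-2}\lesssim\la s_1-s_2\ra^{-2}.
\end{equation}

\end{document}
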